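\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\Keep}{\textsf{Keep}}
\newcommand{\Wait}{\textsf{Wait}}

\title{\textbf{Maximizing Symmetric Submodular Functions in One Pass}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a non-negative symmetric submodular function under a cardinality bound $k$, when the elements arrive in a stream in adversarial order. For every constant $\eps>0$, we give a polynomial time algorithm that makes one pass, stores $O(k\log k)$ elements, and has an approximation ratio of $1/2-\eps$. This ratio is optimal: even with unlimited memory and passes, exceeding $1/2$ by a constant takes exponentially many value queries. The result also holds when exactly $k$ elements must be chosen. For the bound $|S|\le k$, it extends to all non-negative posimodular submodular functions, a class that includes every sum of a monotone function and a symmetric one.

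The main new ingredient is a one-pass summary. It contains a sparse fractional solution whose size is essentially at most the number of optimal elements that were discarded, and whose value repays their whole marginal contribution.
\end{abstract}

\noindent\textbf{Keywords:} Symmetric submodular functions, cardinality constraint, streaming algorithms

\section{Introduction}

Cut functions of graphs and hypergraphs, and the mutual information between a set of random variables and the remaining ones, are symmetric and submodular.\footnote{A function $f\colon 2^\cN\to\mathbb{R}_{\ge0}$ is \emph{submodular} if $f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ for all $X,Y\subseteq\cN$. It is \emph{symmetric} if $f(X)=f(\cN\setminus X)$ for all $X$.} Feldman~\cite{F17} asked when symmetry makes constrained maximization easier. For the problems $\max\{f(S):|S|\le k\}$ and $\max\{f(S):|S|=k\}$, he obtained a ratio of $0.432$ and showed that no efficient algorithm exceeds $1/2$. His algorithms access the whole ground set many times.

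When the ground set is too large to store, a second obstacle appears. A one-pass algorithm with small memory cannot beat $1/2$ even for monotone objectives~\cite{FNSZ23}. For general non-monotone objectives the two obstacles compound. The reduction of Alaluf et al.~\cite{AEFNS22} turns an offline ratio $\alpha$ into a streaming ratio $\alpha/(1+\alpha)$, which is only $1/3$ for $\alpha=1/2$. Moreover, a recent hardness construction~\cite{Str26} combines the two obstacles into a bound below either one (see Section~\ref{ssc:related}).

Our main result shows that they do not compound for symmetric objectives. One pass suffices for the best ratio that any efficient algorithm can have. We write $n$ for the length of the stream, and $O_\eps(\cdot)$ hides factors that depend only on $\eps$.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$ there is a randomized one-pass $(1/2-\eps)$-approximation algorithm for $\max\{f(S):|S|\le k\}$, where $f$ is non-negative, symmetric and submodular. It uses $O_\eps(k\log 2k)$ words of memory, runs in polynomial time, and queries $f$ only on sets of stored elements. The same holds for $\max\{f(S):|S|=k\}$.
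\end{theorem}

By Theorem~1.4 of~\cite{F17}, a ratio of $1/2+\eps$ for either problem needs exponentially many value queries, regardless of memory. Thus, Theorem~\ref{thm:main} determines the one-pass approximability of both problems.

Our second result widens the class of objectives. A function $f$ is \emph{posimodular} if $f(X)+f(Y)\ge f(X\setminus Y)+f(Y\setminus X)$ for all $X,Y$. Monotone functions and symmetric submodular functions are posimodular. So are their sums, such as a coverage term plus a cut term.

\begin{theorem}\label{thm:posimodular}
The guarantee of Theorem~\ref{thm:main} for $\max\{f(S):|S|\le k\}$ holds for every non-negative posimodular submodular function $f$.
\end{theorem}

Theorem~\ref{thm:posimodular} generalizes both the $1/2$-approximation for monotone functions in a stream~\cite{BMKK14} and the $1/2$-approximation for symmetric functions without constraints~\cite{FMV11}.

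Both theorems rest on the following summary of the stream. Let $Z(\delta)$ be a random set containing each element of $Z$ independently with probability $\delta$, and let
\[
 f_Z(S)=\bE[f(S\,\triangle\,Z(\delta))] .
\]
Let $\opt$ be the largest value of a set of at most $k$ elements of the stream.

\begin{theorem}\label{thm:summary}
Let $\eta\le 1/4$ be the reciprocal of a positive integer. There are a constant $\delta\in(0,\eta]$ and a one-pass algorithm with the following properties. Given $V>0$ and a non-negative symmetric submodular $f$, the algorithm uses $O_\eta(k)$ words, and outputs a set $U$ together with $O_\eta(1)$ subsets of $U$. If $V\ge\opt$, then with probability at least $1-\eta$, for every set $O$ of at most $k$ stream elements, one of these subsets $Z$ obeys
\[
 \delta|Z|+|O\cap U|\le(1+3\eta)k
 \qquad\text{and}\qquad
 f_Z(\varnothing)+f_Z(O\cap U)\ge f(O)-11\eta V .
\]
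\end{theorem}

These results have two limitations. The hidden constants are doubly exponential in a polynomial of $1/\eps$, so the algorithm is not practical as it stands. In addition, we do not handle matroid or knapsack constraints.

\subsection{Our Techniques}

A threshold algorithm with threshold $\tau$ may lose $\tau$ for each optimal element it discards. It earns this amount back only if it finds enough other elements above $\tau$. For monotone objectives, an algorithm that finds few such elements still does well, because it collects the remaining value in full. For symmetric objectives, only half of the remaining value can be collected efficiently. We overcome this in two steps.

\begin{itemize}
\item We make the algorithm repay the discarded elements in all cases. If their arrival times were known, feedback would do this: raise the threshold when the algorithm is ahead of the discarded elements, and lower it when the algorithm falls behind. These times are unknown, and there are too many possibilities to guess. We show that a \emph{constant} number of threshold schedules suffices. The schedules measure time by the completion of small auxiliary threshold runs, and they handle long waits recursively. This is Lemma~\ref{lem:pacing}, the heart of the paper.

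\item After the pass, we optimize $f_Z$ over the stored elements. Conditioning on the inclusion of $Z(\delta)$ would destroy symmetry, but flipping $Z(\delta)$ preserves it. We then find a solution worth about $[f_Z(\varnothing)+f_Z(O\cap U)]/2$. The term $f_Z(\varnothing)$ is what turns the repayment into a ratio of $1/2$.
\end{itemize}

The second step is a tool, and it adapts known ideas. Its proof uses the hybrid argument of the double greedy algorithm~\cite{BFNS15}, in the form of the coordinate-by-coordinate comparison of Aggarwal and Lu~\cite{AL26}. As in~\cite{AL26,AD26}, online gradient ascent turns the comparison into an algorithm.

In the first step, accepting elements with a small probability and optimizing offline afterwards follows~\cite{AEFNS22}. Guessing the optimal value follows~\cite{BMKK14}. Guessing a separate threshold for each optimal element, at a memory cost exponential in $k$, appears in~\cite{HKMY22}.

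\subsection{Related Work}\label{ssc:related}

Feige et al.~\cite{FMV11} proved that $1/2$ is the optimal ratio for unconstrained maximization of symmetric submodular functions. Under a cardinality bound, Wan et al.~\cite{WZSZ24} matched the $0.432$ ratio of~\cite{F17} deterministically. For general non-negative submodular functions, Aggarwal and Lu~\cite{AL26} obtained $4/9$ offline, and Aggarwal and Du~\cite{AD26} obtained $2\sqrt3-3\approx0.464$. Chen et al.~\cite{CGLSZ26} characterized the optimal offline ratio for such functions, which is below $0.4705$.

In the streaming model, Badanidiyuru et al.~\cite{BMKK14} gave a $(1/2-\eps)$-approximation for monotone functions, and Feldman et al.~\cite{FNSZ23} proved it optimal. Alaluf et al.~\cite{AEFNS22} reach $1/2-\eps$ for non-monotone functions with post-processing that is exponential in $k$. The preprint~\cite{Str26} studies streaming under matroid and knapsack constraints. Its hardness argument attaches a hidden cut to a monotone instance of ratio $s$, which gives the bound
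\[
 \min_{v\ge0}\frac{(s+v)^2}{(s+2v)(1+v)} .
\]
This equals $4/9$ for $s=1/2$. The objective in that construction is not posimodular.

\section{Preliminaries}

The stream lists elements of $\cN$ without repetition, in an order fixed in advance. For the constraint $|S|\le k$ we allow it to list only part of $\cN$. The function $f$ is given by a value oracle. A word holds one element or one number, and arithmetic has unit cost.

We write $\one_S$ for the characteristic vector of $S$, $|x|$ for $\sum_u x_u$, and $x\vee y$ for the coordinate-wise maximum. The \emph{multilinear extension} $F(x)$ is the expected value of $f$ on a set containing each $u$ independently with probability $x_u$. By submodularity, each partial derivative $\partial_uF$ is non-increasing in every coordinate. Hence, $F$ is concave along non-negative directions. In particular, $F(\lambda x)\ge\lambda F(x)$ for $\lambda\in[0,1]$.

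We use two known results.

\begin{lemma}[Lemma~2.2 of~\cite{BFNS14}]\label{lem:sampling}
If $f$ is non-negative and submodular, and a random set $R$ contains each element with probability at most $q$, then $\bE[f(R)]\ge(1-q)f(\varnothing)$.
\end{lemma}

\begin{lemma}[Pipage rounding~\cite{CCPV11,V13}]\label{lem:pipage}
Let $f$ be submodular, and let $x\in[0,1]^\cN$ obey $|x|\le k$. One can efficiently sample a subset $S$ of the support of $x$ with $|S|\le k$ and $\bE[f(S)]\ge F(x)$. If $|x|=k$, then $|S|=k$.
\end{lemma}

The next lemma collects the consequences of symmetry that we need.

\begin{lemma}\label{lem:symmetry}
Let $f$ be non-negative, symmetric and submodular.
\begin{enumerate}
\item[(a)] For $u\notin S$, $|f(S\cup\{u\})-f(S)|\le f(\{u\})-f(\varnothing)$.
\item[(b)] If $y\in[0,1/2]^\cN$ is supported on $P\subseteq\cN$, then $F(\one_P-y)\ge F(y)$.
\item[(c)] For $\delta\le1/2$ and $Z\subseteq\cN$, the function $f_Z$ is non-negative, symmetric and submodular. With $z=\delta\one_Z$, its multilinear extension is $F_Z(y)=F(z+(1-2z)\circ y)$, where $\circ$ is the coordinate-wise product.
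\end{enumerate}
\end{lemma}
\begin{proof}
(a) The marginal is at most $f(\{u\})-f(\varnothing)$. It is at least $f(\cN)-f(\cN\setminus\{u\})=f(\varnothing)-f(\{u\})$.

(b) Applying submodularity to $X$ and $\cN\setminus Y$, and then symmetry, shows that $f$ is posimodular. Independently for each $u\in P$, put $u$ in a set $I$ with probability $y_u$, in a set $J$ with probability $y_u$, and in neither set otherwise. Posimodularity gives $f(P\setminus J)+f(P\setminus I)\ge f(I)+f(J)$. Now take expectations.

(c) If $u$ is present with probability $y_u$, then after the flip it is present with probability $z_u+(1-2z_u)y_u$. This gives the formula for $F_Z$. The map $y\mapsto z+(1-2z)\circ y$ is non-decreasing in each coordinate, and it commutes with $y\mapsto\one_\cN-y$. Hence, submodularity and symmetry are preserved.
\end{proof}

\section{A One-Pass Summary}

This section is devoted to Theorem~\ref{thm:summary}. Set
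\[
 p=\frac{\eta V}{k},\qquad H=\eta^{-2}+2,\qquad \theta=\frac{\eta}{H^2},\qquad \delta=\theta^H,
 \qquad b_c=\theta^{H+2-c}k\quad(2\le c\le H+1).
\]
The numbers $b_c/\delta$ and $\eta k/\delta$ are positive integers.

For an element $u$ and a set $C$ of earlier elements, let $e(u,C)$ be an estimate of $\partial_uF(\delta\one_C)$, obtained by averaging independent samples of the marginal of $u$ with respect to $C(\delta)$. For the analysis, we view all these estimates as drawn in advance. The algorithm computes only those it needs, once each, when $u$ arrives.

\subsection{Blocks and Plans}

A \emph{block} has a \emph{level} $h$, a \emph{capacity} $b$ and a \emph{context} $C$. It reads consecutive elements of the stream and maintains a set $A$, initially empty. It \emph{accepts} the element $u$ into $A$ if $e(u,C\cup A)\ge hp$. Once $\delta|A|=b$, the block is \emph{full} and stops reading.

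The only \emph{plan of height $1$} is the empty sequence. For $2\le c\le H$, a \emph{plan of height $c$} is a sequence of at most $2k/b_c$ instructions. Each instruction is $\Keep(h)$ or $\Wait(h,\Pi)$, where $1\le h<c$ and $\Pi$ is a plan of height $h$.

A plan of height $c$ is executed on an interval $W$ of the stream, starting from some context. Its instructions are carried out in order until they run out or $W$ ends. Each one opens a block with level $h$, capacity $b_c$ and the current context, at the first unread element. The instruction lasts until this block is full or $W$ ends.
\begin{itemize}
\item For $\Keep(h)$, if the block becomes full, then its elements are added to the context. We call such a block \emph{kept}.
\item For $\Wait(h,\Pi)$, the plan $\Pi$ is executed from the current context on the same interval that the block reads. The final context of that execution becomes the current context. The block itself serves only as a clock, and adds nothing to the context.
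\end{itemize}
Plans can be executed online, since a nested execution is simply stopped when its clock becomes full.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm 1:} \textsf{Summary}$(f,k,V)$
\begin{enumerate}
\item Run a block with level $H$, capacity $\eta k$ and empty context. Call it the \emph{guard}.
\item In parallel, execute every plan of height $H$ on the stream, starting from the empty context.
\item For each such plan $\Pi$, let $Z_\Pi$ consist of the elements accepted by the guard or by any block in the execution of $\Pi$, including nested blocks.
\item Return the sets $Z_\Pi$ and their union $U$.
\end{enumerate}}}
\medskip

\begin{observation}\label{obs:resources}
Algorithm~1 uses $O_\eta(k)$ words. It can be implemented with $O_\eta(k^2\log 2t)$ queries for the $t$-th element so that, if $V\ge\opt$, then with probability at least $1-\eta$ every computed estimate has error at most $p$.
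\end{observation}
\begin{proof}
The ratios $2k/b_c$ depend only on $\eta$. Hence, the number of plans and the total number $Q$ of blocks are bounded by a function of $\eta$. Each block stores at most $k/\delta$ elements.

At most $Q$ estimates are needed per element, and the earlier estimates determine which ones. By Lemma~\ref{lem:symmetry}(a), each sample lies in $[-V,V]$. By Hoeffding's inequality, $\lceil 2(k/\eta)^2\ln(4Qt^2/\eta)\rceil$ samples give error at most $p$, except with probability $\eta/(2Qt^2)$. A union bound finishes the proof.
\end{proof}

\subsection{Keeping Pace with the Discarded Elements}

We associate three quantities with an execution of a plan of height $c$. All of them take nested blocks into account.
\begin{itemize}
\item The \emph{load} is the sum of the capacities of all opened blocks.
\item The \emph{payment} is the sum of level times capacity over the kept blocks.
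\item The \emph{price} $\pi(u)$ of an element $u$ is the minimum of $c$ and the levels of the blocks that read $u$.
\end{itemize}
Up to the factor $p$ and estimation errors, the payment is value that has been collected, and the price bounds the marginal of a rejected element. Define
\[
 M_c(s)=(1+cH\theta)s+c\,b_{c+1}.
\]
Since $c\le H$, $H^2\theta=\eta$ and $b_{c+1}\le\theta k$, we have
\begin{equation}\label{eq:M}
 M_c(s)\le s+2\eta k\le 1.5k\qquad\text{for }0\le s\le k .
\end{equation}

The following lemma is purely combinatorial. It holds for arbitrary values of the estimates.

\begin{lemma}\label{lem:pacing}
Fix $1\le c\le H$, an interval $W$, a starting context, and non-negative weights $\nu(u)$ on $W$ with sum $s\le k$. Some plan of height $c$ has an execution on $W$ obeying
\[
 \load\le M_c(s)\qquad\text{and}\qquad\sum_{u\in W}\nu(u)\pi(u)\le\pay+4M_c(s).
\]
\end{lemma}
\begin{proof}
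We use induction on $c$. For $c=1$ the empty plan works, because its load is $0$ and all prices are $1$.

Let $c\ge2$, $b=b_c$ and $B=b_{c+1}=b/\theta$. We build the plan one instruction at a time. We maintain a \emph{lead} $\lambda\in[0,(c-2)B]$, initially $0$, and we sometimes remove weight from unread elements.

We repeat the following step as long as the weight remaining on the unread elements exceeds $2B$. Let $h=1+\lfloor\lambda/B\rfloor$, so that $1\le h<c$. Let $I$ be the interval that a block with level $h$, capacity $b$ and the current context would read, and let $w$ be the weight remaining on $I$.

\smallskip\noindent
\emph{Case 1: $w>B$.} Apply the induction hypothesis with height $h$ to $I$, the current context and the remaining weights. This gives a plan $\Pi$. Append $\Wait(h,\Pi)$, and leave $\lambda$ unchanged.

\smallskip\noindent
\emph{Case 2: $w\le B$.} The block becomes full, since otherwise $I$ would contain all the unread weight. Append $\Keep(h)$. Let $\lambda'$ be the point of $[0,(c-2)B]$ nearest to $\lambda+b-w$, and write
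\[
 \lambda+b-w=\lambda'+e^+-e^-,
\]
where $e^+,e^-\ge0$ and at most one of them is positive. Remove a total weight of $e^+$ from the elements after $I$, in an arbitrary way. This is possible because $e^+\le b\le B$, and more than $B$ weight remains there. Then replace $\lambda$ by $\lambda'$.

\smallskip
Every unit of the original weight is either in the interval of one step, or removed in one step, or left at the end. We charge it to that step or to the end. The \emph{cost} of a step is the sum of weight times price over the weight charged to it, minus the payment of its kept blocks.

Consider a step of Case~1. The clock has level $h$ and reads all of $I$. Hence, prices on $I$ are at most their prices in the execution of $\Pi$. By induction, the step has load at most $b+M_h(w)$ and cost at most $4M_h(w)$. Since $h<c$,
\[
 b+h\,b_{h+1}\le cb=c\theta B\le H\theta w .
\]
Therefore, the step obeys
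\begin{equation}\label{eq:wait}
 \load\le(1+cH\theta)w,\qquad \text{cost}\le4(1+cH\theta)w .
\end{equation}

Now consider a step of Case~2, and let $\Delta=\lambda'-\lambda$. Prices on $I$ are at most $h$, and the removed weight has price at most $c$. Since $b-w=\Delta+e^+-e^-$, the cost is at most
\[
 hw+ce^+-hb=-h\Delta+(c-h)e^++he^- .
\]
If $e^+>0$, then $\lambda>(c-3)B$, and so $c-h\le2$. If $e^->0$, then $\lambda<B$, and so $h=1$.

To handle the term $-h\Delta$, let $G(\lambda)=\lambda^2/(2B)$. We have $G(\lambda')-G(\lambda)=\Delta\cdot(\lambda+\lambda')/(2B)$. The factor $(\lambda+\lambda')/(2B)$ is within $2$ of $h$, because $h-1\le\lambda/B<h$ and $|\Delta|\le|b-w|\le B$. Thus,
\[
 -h\Delta\le G(\lambda)-G(\lambda')+2|\Delta| .
\]
Moreover, $|\Delta|+e^++e^-=|b-w|\le b+w$. It follows that the step obeys
\begin{equation}\label{eq:keep}
 \text{cost}\le G(\lambda)-G(\lambda')+2(b+w).
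\end{equation}

Let $s_0$ be the sum of $w+e^+$ over the steps of Case~2. Summing $b=w+\Delta+e^+-e^-$ over these steps shows that their total load is at most $s_0+(c-2)B$. In~\eqref{eq:keep} the terms involving $G$ telescope to a non-positive number. Hence, the total cost of these steps is at most $4s_0+2(c-2)B$.

The weight left at the end is at most $2B$, and its price is at most $c$. Adding this and the bounds~\eqref{eq:wait}, we get
\[
 \load\le(1+cH\theta)s+cB,\qquad
 \sum_{u\in W}\nu(u)\pi(u)-\pay\le4(1+cH\theta)s+4cB .
\]
These are the required inequalities. Finally, each instruction adds $b$ to the load, so by~\eqref{eq:M} there are at most $2k/b$ instructions. The sequence we built is therefore a plan of height $c$.
\end{proof}

\subsection{The Value of the Summary}

From now on, assume that $V\ge\opt$ and that all computed estimates have error at most $p$.

\begin{observation}\label{obs:guard}
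The guard never becomes full. Hence, it reads the whole stream.
\end{observation}
\begin{proof}
Suppose that the guard becomes full with a set $A$. Each accepted element increases $F(\delta\one_A)$ by at least $\delta(H-1)p$. So $F(\delta\one_A)\ge\eta k(H-1)p>V$. On the other hand, $|\delta\one_A|\le k$, and Lemma~\ref{lem:pipage} gives $F(\delta\one_A)\le\opt\le V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summary}]
The resource and probability bounds are given by Observation~\ref{obs:resources}. Fix $O$, and let $D=O\setminus U$ be its discarded part. Apply Lemma~\ref{lem:pacing} with $c=H$ to the whole stream, the empty context and the weights $\nu=\one_D$. Let $\Pi$ be the resulting plan, and write $Z=Z_\Pi$, $z=\delta\one_Z$ and $M=M_H(|D|)$.

By~\eqref{eq:M}, $\delta|Z|\le\eta k+M\le|D|+3\eta k$. This proves the first inequality of the theorem.

Let $K\subseteq Z$ be the union of the kept blocks. The context of each kept block is the union of the earlier kept blocks. Therefore, each element of a kept block of level $h$ increases $F(\delta\one_K)$ by at least $\delta(h-1)p$ when the elements of $K$ are added in stream order. Hence,
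\begin{equation}\label{eq:gain}
 F(\delta\one_K)\ge p(\pay-\load)\ge p(\pay-M).
\end{equation}

An element $u\in D$ is rejected by every block that reads it. By Observation~\ref{obs:guard}, this includes the guard. So $u$ is rejected by a block of level $\pi(u)$, whose context and contents are subsets of $Z$. Submodularity gives $\partial_uF(z)\le(\pi(u)+1)p$. Using Lemma~\ref{lem:pacing}, \eqref{eq:gain} and~\eqref{eq:M},
\[
 \sum_{u\in D}\partial_uF(z)\le p(\pay+4M+k)\le F(\delta\one_K)+p(5M+k)\le F(\delta\one_K)+9\eta V .
\]
Since $z$ vanishes on $D$, submodularity now yields
\begin{equation}\label{eq:repay}
 F(z\vee\one_O)\le F(z\vee\one_{O\cap U})+F(\delta\one_K)+9\eta V .
\end{equation}

Three applications of Lemma~\ref{lem:sampling} give
\[
 F(z\vee\one_O)\ge(1-\delta)f(O),\qquad
 f_Z(\varnothing)\ge(1-\delta)F(\delta\one_K),\qquad
 f_Z(O\cap U)\ge(1-\delta)F(z\vee\one_{O\cap U}).
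\]
The first applies the lemma to $S\mapsto f(S\cup O)$ with $R=Z(\delta)$. The second applies it to $S\mapsto\bE[f(S\cup K(\delta))]$ with $R=(Z\setminus K)(\delta)$. The third applies it to $S\mapsto\bE[f(((Z\setminus O)(\delta)\cup(O\cap U))\setminus S)]$ with $R=(Z\cap O)(\delta)$.

Multiplying~\eqref{eq:repay} by $1-\delta$ and substituting these bounds, we get
\[
 f_Z(\varnothing)+f_Z(O\cap U)\ge(1-\delta)^2f(O)-9\eta V\ge f(O)-11\eta V .\qedhere
\]
\end{proof}

\section{Optimizing over the Summary}

We next turn the two terms of Theorem~\ref{thm:summary} into one solution. The following lemma is stated for $f$, and will be applied to $f_Z$.

Given $x\in[0,1]^\cN$, let $y_u=\min\{x_u,1/2\}$ and $m_u=\min\{x_u,1-x_u\}$. Number the elements $1,\dots,N$ so that $m_1\le\dots\le m_N$, with ties broken arbitrarily. Define
\[
 A_i=(y_1,\dots,y_i,0,\dots,0),\qquad B_i=(y_1,\dots,y_i,1,\dots,1),
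\]
and let $g(x)$ be the vector with coordinates
\[
 g_i(x)=(1-y_i)\,\partial_iF(A_{i-1})+y_i\,\partial_iF(B_{i-1}).
\]

\begin{lemma}\label{lem:comparison}
If $f$ is non-negative, symmetric and submodular, then for every $x\in[0,1]^\cN$ and $O\subseteq\cN$,
\[
 f(\varnothing)+f(O)\le2F(y)+\langle g(x),\one_O-x\rangle .
\]
\end{lemma}
\begin{proof}
Let $o=\one_O$ and $Q_i=(y_1,\dots,y_i,o_{i+1},\dots,o_N)$. Since $A_{i-1}\le Q_{i-1}\le B_{i-1}$,
\begin{align*}
 F(Q_{i-1})-F(Q_i)&=(o_i-y_i)\,\partial_iF(Q_{i-1})\\
 &\le o_i(1-y_i)\,\partial_iF(A_{i-1})-(1-o_i)y_i\,\partial_iF(B_{i-1})\\
 &=x_i(1-y_i)\,\partial_iF(A_{i-1})-(1-x_i)y_i\,\partial_iF(B_{i-1})+g_i(x)(o_i-x_i).
\end{align*}
Put
\[
 \alpha_i=F(A_i)-F(A_{i-1})=y_i\,\partial_iF(A_{i-1}),\qquad
 \beta_i=F(B_i)-F(B_{i-1})=-(1-y_i)\,\partial_iF(B_{i-1}).
\]
The first two terms of the last bound add up to $(1-m_i)\alpha_i+m_i\beta_i$. This can be checked separately for $x_i\le1/2$, where $y_i=m_i=x_i$, and for $x_i>1/2$, where $y_i=1/2$ and $m_i=1-x_i$. Summing over $i$ gives
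\[
 f(O)-F(y)\le F(y)-f(\varnothing)+\sum_{i=1}^Nm_i(\beta_i-\alpha_i)+\langle g(x),o-x\rangle .
\]

It remains to show that the sum is non-positive. Let $d_i=F(B_i)-F(A_i)$. By symmetry, $F(B_i)=F(\one_{\{1,\dots,i\}}-A_i)$, so Lemma~\ref{lem:symmetry}(b) gives $d_i\ge0$. Also, $d_N=0$ and $\beta_i-\alpha_i=d_i-d_{i-1}$. With $m_0=0$, summation by parts yields
\[
 \sum_{i=1}^Nm_i(d_i-d_{i-1})=-\sum_{i=1}^N(m_i-m_{i-1})\,d_{i-1}\le0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:offline}
Let $Z\subseteq U$, let $\kappa\ge0$, and suppose that $f(\{u\})\le V$ for all $u\in U$. Using $O(|U|)$ words, polynomial time and queries to subsets of $U$ only, one can find a random $w\in[0,1/2]^\cN$, supported on $U$, such that $|w|\le\delta|Z|+\kappa$ and
\[
 2\,\bE[F(w)]\ge f_Z(\varnothing)+f_Z(O)-\eta V
\]
for every fixed $O\subseteq U$ with $|O|\le\min\{\kappa,k\}$.
\end{corollary}
\begin{proof}
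We may assume that $U\ne\varnothing$. By Lemma~\ref{lem:symmetry}(c), Lemma~\ref{lem:comparison} applies to $f_Z$. We use it at points of $\mathcal{P}=\{x\in[0,1]^U:|x|\le\kappa\}$, extended by zeros, and we number the elements outside $U$ first.

Only the coordinates of $g(x)$ in $U$ then matter, and they involve only points supported on $U$. Sampling one marginal of $f$ for each derivative gives an unbiased estimate $\tilde g$ of these coordinates. By Lemma~\ref{lem:symmetry}(a), $\|\tilde g\|_2^2\le|U|V^2$.

Run $T=\lceil k|U|/\eta^2\rceil$ steps of projected gradient ascent~\cite{Z03}. That is, $x^1=0$, and $x^{t+1}$ is the Euclidean projection of $x^t+\sigma\tilde g^t$ onto $\mathcal{P}$, where $\sigma=\sqrt{k/(|U|T)}/V$. Since $\one_O\in\mathcal{P}$ and projection does not increase distances to points of $\mathcal{P}$,
\[
 2\sigma\langle\tilde g^t,\one_O-x^t\rangle\le\|\one_O-x^t\|_2^2-\|\one_O-x^{t+1}\|_2^2+\sigma^2|U|V^2 .
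\]
Summing over $t$ and taking expectations gives
\[
 \frac1T\sum_{t=1}^T\bE\langle g(x^t),\one_O-x^t\rangle\le V\sqrt{k|U|/T}\le\eta V .
\]
Choose $t$ uniformly at random in advance, and let $y$ be obtained from $x^t$ by truncating each coordinate at $1/2$. Return $w=z+(1-2z)\circ y$, where $z=\delta\one_Z$. Then $w\in[0,1/2]^\cN$, $|w|\le\delta|Z|+\kappa$ and $F(w)=F_Z(y)$. The value bound follows from Lemma~\ref{lem:comparison}.
\end{proof}

\section{The Streaming Algorithm}

We now combine the two parts. Choose $\eta\le\min\{\eps/15,1/26\}$ such that $1/\eta$ is an integer.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm 2:} \textsf{One-Pass Symmetric Maximization}$(f,k)$
\begin{enumerate}
\item During the pass, maintain the largest singleton value $\mu$ seen so far, including the current element. For each $V=2^j$ ($j\in\mathbb{Z}$) with $\mu\le V\le k\mu/\eta$, run \textsf{Summary}$(f,k,V)$. Start a run at the element with which $V$ enters this range, and delete the run when $V$ leaves it.
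\item After the pass, consider each surviving run and each of its sets $Z$ for which $\kappa=(1+3\eta)k-\delta|Z|$ is non-negative. Compute $w$ using Corollary~\ref{cor:offline}, and round $w/(1+3\eta)$ using Lemma~\ref{lem:pipage}.
\item Return the best set found, or $\varnothing$ if there is none.
\end{enumerate}}}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At most $1+\log_2(k/\eta)$ runs are active at any time. The resource bounds therefore follow from Observation~\ref{obs:resources} and Corollary~\ref{cor:offline}. The output is feasible since $|w|\le(1+3\eta)k$.

Assume that $\opt>0$, and let $V$ be the power of two in $[\opt,2\opt)$. At the end of the stream, $\mu\le\opt\le k\mu$ by Lemma~\ref{lem:symmetry}(a). Hence, the run for $V$ is started and is never deleted. Each element preceding its start has singleton value below $\eta V/k$. Deleting those elements from an optimal solution leaves a set $O$ with $f(O)\ge\opt-\eta V$.

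With probability at least $1-\eta$, this run outputs a set $Z$ as in Theorem~\ref{thm:summary}. For this set, $|O\cap U|\le\kappa$. Conditioned on such an outcome, Corollary~\ref{cor:offline} gives
\[
 \bE[F(w)]\ge\frac{f(O)-12\eta V}{2}\ge\Bigl(\frac12-13\eta\Bigr)\opt .
\]
Scaling retains at least a $1-3\eta$ fraction of this value, and rounding loses nothing in expectation. So the expected value of the output is at least
\[
 (1-\eta)(1-3\eta)\Bigl(\frac12-13\eta\Bigr)\opt\ge\Bigl(\frac12-15\eta\Bigr)\opt\ge\Bigl(\frac12-\eps\Bigr)\opt .
\]

For the constraint $|S|=k$, we also store the first $2k$ elements of the stream. If $\opt=0$, any $k$ of them will do.

Suppose first that $n\ge2k$. Let $P$ be the union of these $2k$ elements with $U$, and let $w'=w/(1+3\eta)$. Since $w'\in[0,1/2]^\cN$, the function $F$ is concave on the segment from $w'$ to $\one_P-w'$. By Lemma~\ref{lem:symmetry}(b), it is at least $F(w')$ on this whole segment. The coordinate sum is at most $k$ at $w'$, and it is $|P|/2\ge k$ at the midpoint. Hence, some point of the segment has sum exactly $k$, and we round that point instead of $w'$. The guarantee is still relative to $\opt$, which is at least the optimum under $|S|=k$.

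If $n<2k$, then the whole ground set is stored. The case $k=n$ is trivial. Otherwise, we solve the problem with the parameter $n-k\le n/2$ and return the complement, which has the same value by symmetry.
\end{proof}

The remaining theorem follows from a known way of viewing posimodular functions as restrictions of symmetric ones (see~\cite{GS13}).

\begin{proof}[Proof of Theorem~\ref{thm:posimodular}]
Add an element $t$ that never appears in the stream. For $S\subseteq\cN$, define $\hat f(S)=f(S)$ and $\hat f(S\cup\{t\})=f(\cN\setminus S)$. The function $\hat f$ is non-negative and symmetric.

For two sets that both contain $t$ or both avoid it, the submodular inequality for $\hat f$ follows from that of $f$. For $X$ and $Y\cup\{t\}$ with $X,Y\subseteq\cN$, put $Y'=\cN\setminus Y$. Posimodularity gives
\[
 \hat f(X)+\hat f(Y\cup\{t\})=f(X)+f(Y')\ge f(X\setminus Y')+f(Y'\setminus X)=\hat f(X\cap Y)+\hat f(X\cup Y\cup\{t\}).
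\]
So $\hat f$ is submodular. Algorithm~2 queries $\hat f$ only on sets of stream elements, where it equals $f$. Its analysis allows the stream to omit elements of the ground set, and hence applies unchanged.
\end{proof}

\end{document}
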